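\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\proof{\smallskip\noindent {\it Proof --- \ }}
\def\proofof#1{\smallskip\noindent {\it Proof of #1 --- \ }}
\def\endproof{\hfill$\square$\medskip}

\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\one{\mathbf{1}}
\def\s{\sigma}
\def\g{\gamma}
\def\la{\lambda}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Reflection Symmetries of Gromov-Witten Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

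\begin{abstract}
We extend the cyclic symmetry of the Gromov-Witten invariants of flag
manifolds to an infinite family of symmetries, given by reflections in a
star-shaped Kac-Moody root system. They preserve, up to sign, Euler
characteristics of spaces of rational curves, while changing both the flag
manifold and the dimension of the space.
\end{abstract}

\section{Introduction}
\label{se:intro}

This paper describes a new kind of symmetry in the quantum Schubert calculus
of type~$A$.

Let $Fl_n$ be the manifold of complete flags in $\C^n$. For $u,v,w\in S_n$
and $d=(d_1,\dots,d_{n-1})$, consider the maps $\PP^1\to Fl_n$ of degree $d$
that send three given points to general translates of the Schubert cells
indexed by $u$, $v$, and $w$. They form a variety of dimension
$$
\tbinom n2+2(d_1+\dots+d_{n-1})-\ell(u)-\ell(v)-\ell(w),
$$
unless there are none. When this dimension is zero, the number of maps is the
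Gromov-Witten invariant $\<\s_u,\s_v,\s_w\>_d$. In any dimension one can take
the Euler characteristic. For $d=0$ it is a structure constant for the
Segre-Schwartz-MacPherson classes, see~\cite{KZJ}.

One would like a counting rule that explains why the invariants are
nonnegative. For $d=0$, nonnegative formulas were recently found by
Lam~\cite{L} and by Spink and Tewari~\cite{ST}, and Hodges and Yin~\cite{HY}
gave a rule that places these numbers in $\#\mathrm P$. Postnikov~\cite{P}
showed that cyclic shifts of $u$, $v$, and $w$ preserve the invariants while
changing $d$, and in this way reduced many of them to degree zero; see
also~\cite{AW,Be}. We have not obtained a counting rule in all degrees. Our
result concerns the symmetries themselves.

The data of a Gromov-Witten problem can be written as a sequence of real roots
of a Kac-Moody root system, each supplied with a degree. To every such
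sequence we attach an Euler characteristic. Theorem~\ref{th:main} says that,
up to sign, it is invariant under the reflections in roots of rank one that
satisfy a single linear condition. The theorem applies to all triples $u,v,w$
and all degrees, and it can be iterated indefinitely. Unlike the cyclic
shifts, the reflections do not come from isomorphisms. For instance, they can
match a finite set of curves with a variety of positive dimension.

On the level of roots, these reflections are the middle convolutions of
Katz~\cite{Kz}; compare~\cite{CB1}. In degree zero, the theorem comes from the
reflection functors of Bernstein, Gelfand, and Ponomarev~\cite{BGP} and
Ringel~\cite{Ri}. Our proof uses the Hall algebra of parabolic bundles, whose
connection with loop algebras is due to Schiffmann~\cite{S} and
Crawley-Boevey~\cite{CB2}. Its last step is modeled on Baumann's
description~\cite{Ba} of the Weyl group action on the semicanonical basis.

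\section{Euler numbers}
\label{se:euler}

Fix distinct points $z_1,\dots,z_r\in\PP^1$, where $r\ge3$, and an integer
$p\ge2$. A {\it parabolic bundle\/} is a vector bundle $M$ on $\PP^1$ together
with flags
$$
0=F^j_0\subseteq F^j_1\subseteq\dots\subseteq F^j_p=M|_{z_j},
\qquad j=1,\dots,r.
$$
Morphisms must respect the flags. Subbundles and quotient bundles carry the
induced flags. The {\it class\/} $\g$ of $M$ consists of its rank, its degree,
and the multiplicities $m_{jk}(\g)=\dim F^j_k/F^j_{k-1}$. We say that the
{\it weight\/} $k$ {\it occurs\/} in $\g$ at $z_j$ if $m_{jk}(\g)>0$. A class
of rank one has exactly one weight at each point. We may always increase $p$
by inserting weights that do not occur.

Near $z_j$, let $M^j_k$ be the sheaf of sections whose value at $z_j$ lies in
$F^j_k$. The rule $M^j_{k+p}=M^j_k(z_j)$ extends these sheaves to a chain of
lattices indexed by $k\in\Z$. We will use the following known facts,
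see~\cite{CB1,CB2}.

{\it
\begin{enumerate}
\item[{\bf 1.}] {\rm (Euler form)} \
If $M$ and $M'$ have classes $\g$ and $\g'$, then
$\dim\Hom(M,M')-\dim\Ext^1(M,M')$ equals
\begin{align*}
\<\g,\g'\>={}&\rk\g\,\rk\g'+\rk\g\,\deg\g'-\rk\g'\,\deg\g\\
&-\sum_j\sum_{k<k'}m_{jk}(\g)\,m_{jk'}(\g'),
\end{align*}
and the higher $\Ext$ groups vanish.
\item[{\bf 2.}] {\rm (Irreducibility)} \
The moduli stack $\cM_\g$ of parabolic bundles of class $\g$ is irreducible.
So is the stack of parabolic bundles with a filtration whose quotients have
given classes. If $\deg\g=0$, then a general point of $\cM_\g$ is a trivial
bundle with general flags.
\item[{\bf 3.}] {\rm (Shifts)} \
Renumbering the lattices at one point, $M^j_k\mapsto M^j_{k+1}$, is an exact
autoequivalence. It rotates the multiplicities at $z_j$ and adds $m_{j1}$ to
the degree. Its $p$-th power is the twist by $\cO(1)$.
\item[{\bf 4.}] {\rm (Duality)} \
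Passing to the dual bundle with the annihilator flags is an exact
anti-equivalence.
\end{enumerate}}

The symmetrized Euler form
$$
(\g,\g')=\<\g,\g'\>+\<\g',\g\>
=\sum_{j,k}m_{jk}(\g)\,m_{jk}(\g')-(r-2)\rk\g\,\rk\g'
$$
does not depend on the degrees. It is the Cartan form of the star-shaped graph
with $r$ legs of length $p-1$, where we place the rank at the center and the
numbers $\dim F^j_k$ along the legs. Call a class {\it real\/} if it has
positive rank and this dimension vector is a real root. Every class of rank
one is real.

\begin{proposition}
\label{prop:kac}
{\rm \cite{Kc,CB2} (Kac's theorem)} \
If $(\g,\g)>2$, then no parabolic bundle of class $\g$ is indecomposable. If
$\g$ is real, then there is exactly one indecomposable parabolic bundle $L_\g$
of class $\g$. If, in addition, $\deg\g=0$, then $L_\g$ is trivial as a vector
bundle.
\end{proposition}

The last assertion follows from the uniqueness. Indeed, orient the star
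towards its center. The indecomposable representation with the given dimension
vector has injective maps, so it defines an indecomposable parabolic structure
on a trivial bundle.

Let $\g_1,\dots,\g_s$ be real classes with sum $\mu$, and let $M$ be a general
parabolic bundle of class $\mu$. We define the {\it Euler number\/}
$N(\g_1,\dots,\g_s)$ as the Euler characteristic of the constructible set of
filtrations by subbundles
\begin{equation}
0=S_0\subset S_1\subset\dots\subset S_s=M
\label{eq:filt}
\end{equation}
in which each $S_i/S_{i-1}$ is indecomposable of class $\g_i$. Also put
$$
D(\g_1,\dots,\g_s)=\sum_{i<i'}\<\g_i,\g_{i'}\>.
$$

Suppose that $\deg\mu=0$, and let $d_i=-\deg(\g_1+\dots+\g_i)$, so that
$d_0=d_s=0$. A filtration~(\ref{eq:filt}) is then a map of degree
$d=(d_1,\dots,d_{s-1})$ from $\PP^1$ to a partial flag manifold. The
multiplicities $m_{jk}(\g_i)$ prescribe the position of the image of $z_j$
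relative to the flag $F^j$. Thus they confine it to a dense open subset of a
Schubert variety.

\begin{proposition}
\label{prop:GW}
Let $\deg\mu=0$. The filtrations~{\rm(\ref{eq:filt})} with quotients of
classes $\g_1,\dots,\g_s$ form a smooth variety of dimension $D$, possibly
empty. In particular, $N=0$ if $D<0$. If $D=0$, then the number of these
filtrations is the Gromov-Witten invariant, with fixed marked points, of the
above Schubert varieties. In this case $N$ equals either that invariant or
zero, and it equals the invariant when all $\g_i$ have rank one.
\end{proposition}

\proof
The space of maps is smooth. Its dimension is the sum over $i<i'$ of the first
three terms of $\<\g_i,\g_{i'}\>$. The remaining terms subtract the
codimensions of the Schubert conditions. Kleiman's theorem gives the first
claim, and it shows that for $D=0$ there are no solutions on the boundary,
see~\cite{FP}. By property~{\bf 2}, for $D=0$ each solution has general
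quotients. Hence either all of the solutions are counted by $N$ or none is.
Line bundles are always indecomposable.
\endproof

For example, take $r=3$ and $p=s=n$. Let $\g_i$ have rank one, degree
$d_{i-1}-d_i$, and weights $n+1-u(i)$, $n+1-v(i)$, $n+1-w(i)$. Then $N$ is the
Euler characteristic considered in Section~\ref{se:intro}. By
property~{\bf 3}, shifts preserve the Euler numbers. The shift at $z_3$,
combined with the inverse shift at $z_2$, replaces $(u,v,w)$ by
$(u,o^{-1}v,ow)$, where $o=(1,2,\dots,n)$. This is the cyclic symmetry
of~\cite{P}.

\section{Reflection symmetry}
\label{se:main}

For a class $\la$ of rank one, define the reflection
$$
s_\la(\g)=\g-(\la,\g)\,\la.
$$
If $\g$ is real and $s_\la\g$ has positive rank, then $s_\la\g$ is real.

\begin{theorem}
\label{th:main}
Let $\g_1,\dots,\g_s$ be real classes with sum $\mu$. Let $\la$ be a class of
rank one such that $\<\la,\mu\>=0$ or $\<\mu,\la\>=0$, and assume that all
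$s_\la\g_i$ have positive rank. Then
\begin{equation}
N(s_\la\g_1,\dots,s_\la\g_s)=\pm\,N(\g_1,\dots,\g_s).
\label{eq:main}
\end{equation}
\end{theorem}

Let $\la_0$ be the class of $\cO(1)$ with weight $p$ at every point. Any class
of rank one can be moved to $\la_0$ by shifts. We have
$\<\la_0,\g\>=\deg\g$, so the condition $\<\la_0,\mu\>=0$ says that
$\deg\mu=0$.

Assume that it holds, and put $c_i=(\la_0,\g_i)$. After reflecting in $\la_0$,
apply the inverse shift at every point and twist by $\cO(r-2)$. This takes
$\la_0$ to $\cO(-1)$ with weight $1$ everywhere. Consequently, it takes
$s_{\la_0}\g_i$ to a class of rank $\rk\g_i-c_i$ and of degree
$-\<s_{\la_0}\g_i,\la_0\>=\deg\g_i$. The reflected problem therefore concerns
curves of the same degree $d$ in another flag manifold.

\begin{corollary}
\label{cor:dim}
Under the assumptions of Theorem~\ref{th:main}, let $\la=\la_0$ and
$\deg\mu=0$. Then the reflected problem has expected dimension
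$$
D'=D-\sum_{i=1}^s c_i\,(d_{i-1}+d_i).
$$
If $D'<0$, then $N(\g_1,\dots,\g_s)=0$. If $D=D'=0$ and
$N(\g_1,\dots,\g_s)\ne0$, then the two problems have the same Gromov-Witten
invariant.
\end{corollary}

\proof
Since $\<\la_0,\la_0\>=1$, we have
$$
\<s_{\la_0}\g_i,s_{\la_0}\g_{i'}\>
=\<\g_i,\g_{i'}\>+c_{i'}\deg\g_i-c_i\deg\g_{i'}.
$$
Summation over $i<i'$ gives $D'$. Now use~(\ref{eq:main}) and
Proposition~\ref{prop:GW}.
\endproof

Here is an explicit form of the theorem that applies to every triple of
permutations. Fix $t\ge2$ and take $r=t+1$. Choose general subspaces
$W_1,\dots,W_r\subset\C^{tn}$ of codimension $n$, and general complete flags
in $\C^{tn}/W_j$ for $j=1,2,3$. Let $Z_t$ be the set of chains of subbundles
$$
0=S_0\subset S_1\subset\dots\subset S_n=\cO^{tn},\qquad
\rk S_i=ti,\quad \deg S_i=-d_i,
$$
that satisfy three conditions:
\begin{enumerate}
\item For every $j$, the images of the fibers $S_i|_{z_j}$ in $\C^{tn}/W_j$
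form a complete flag.
\item For $j=1,2,3$, this flag lies in the Schubert cell indexed by $u$, $v$,
$w$, respectively.
\item Each $S_i/S_{i-1}$, with the hyperplanes that the $W_j$ induce in its
fibers, is indecomposable.
\end{enumerate}

\begin{corollary}
\label{cor:Zt}
Suppose that $\ell(u)+\ell(v)+\ell(w)=\binom n2+2\sum d_i$. Then the first two
conditions define a smooth variety, empty or of dimension $2(t-1)\sum d_i$, and
$$
\<\s_u,\s_v,\s_w\>_d=|\chi(Z_t)|\qquad\textrm{for every }t\ge2.
$$
\end{corollary}

\proof
Take the classes $\g_i$ from the end of Section~\ref{se:euler}, give them the
weight $1$ at $z_4,\dots,z_r$, and increase $p$ to $n+1$. This does not change
$N$, and now $c_i=1-t$ for all $i$. The reflected problem, normalized as
above, is the one that defines $Z_t$.
\endproof

\begin{remark}
{\rm
(Iteration) \
The reflected problem again has total degree zero. We can apply any shifts
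that preserve this property, add marked points or weights, and reflect again.
The ranks grow without bound, so each Gromov-Witten invariant belongs to an
infinite family of Euler numbers that agree up to sign.
}
\end{remark}

\begin{remark}
{\rm
(Degree zero) \
If $d=0$, then $D'=D$. In the situation of Corollary~\ref{cor:Zt}, the
universal extension by $L_{\la_0}$ is then an exact functor that matches the
filtrations on the two sides. If $d\ne0$, some quotients have negative degree
and others have positive degree, and this functor no longer takes $L_{\g_i}$
to $L_{s_{\la_0}\g_i}$. Proposition~\ref{prop:string} below is what replaces
it.
}
\end{remark}

\section{Hecke operators}
\label{se:proof}

Let $\cH=\bigoplus_\g\cH_\g$, where $\cH_\g$ is the space of $\Q$-valued
constructible functions on $\cM_\g$. All integrals below are taken with
respect to the Euler characteristic. The {\it Hall product\/}
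$$
(fg)(M)=\int_{S\subseteq M}f(S)\,g(M/S),
$$
where $S$ ranges over subbundles, makes $\cH$ an associative algebra,
see~\cite{J}. For a real class $\g$, let $\one_\g$ be the characteristic
function of $L_\g$. Then $N(\g_1,\dots,\g_s)$ is the value of
$\one_{\g_1}\cdots\one_{\g_s}$ at a general point.

Call a function {\it primitive\/} if it is supported on indecomposable
bundles. As observed by Riedtmann~\cite{Rd}, the commutator of two primitive
functions $f$ and $g$ is primitive. Indeed, for nonzero $X$ and $Y$, let $\C^*$
act on $X\oplus Y$ by scaling $X$. Only the fixed subbundles contribute to the
integral, and so
$$
(fg)(X\oplus Y)=f(X)\,g(Y)+f(Y)\,g(X).
$$
This is symmetric in $f$ and $g$.

We write $x^{(k)}=x^k/k!$. Let $\la$ have rank one, and put $e=\one_\la$. Since
$\Ext^1(L_\la,L_\la)=0$ and $\chi(Fl_k)=k!$, the element $e^{(k)}$ is the
characteristic function of $L_\la^{\oplus k}$. Hence the operator
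\begin{equation}
(\ad e)^{(k)}\,:\,x\longmapsto\sum_{i=0}^k(-1)^i\,e^{(k-i)}\,x\,e^{(i)}
\label{eq:ad}
\end{equation}
preserves integer-valued functions.

\begin{proposition}
\label{prop:string}
Let $\la$ be a class of rank one, $e=\one_\la$, and let $\g$ be a real class
with $(\la,\g)=-m\le0$. Then, whatever the degrees of $\la$ and $\g$,
$$
(\ad e)^{m+1}\,\one_\g=0,\qquad
(\ad e)^{(m)}\,\one_\g=\pm\,\one_{\g+m\la}.
$$
\end{proposition}

The proof relies on operators that can change the degree of $\g$ while fixing
$\la$. They are an affine version of those in~\cite{G}. Fix $j$ and a residue
$k$ modulo $p$. We can modify a parabolic bundle $M$ by replacing the lattice
$M^j_k$ with another lattice $\Lambda$ between $M^j_{k-1}$ and $M^j_{k+1}$,
and doing the same periodically. Denote the result by $M[\Lambda]$, and define
the {\it Hecke operators\/}
$$
(Ef)(M)=\int_{\Lambda\subset M^j_k}f(M[\Lambda]),\qquad
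(Ff)(M)=\int_{\Lambda\supset M^j_k}f(M[\Lambda]),
$$
where both inclusions have colength one. On classes, $E$ moves one unit of
multiplicity from the weight $k+1$ to the weight $k$, and $F$ moves it back.

Let $s_{jk}$ be the linear map on classes that interchanges $m_{jk}$ and
$m_{j,k+1}$ and, if $k\equiv0$, adds $m_{j1}-m_{jp}$ to the degree. For fixed
$j$, these maps generate an action of the affine symmetric group. In
particular, for any $k\ne k'$ this group contains the translation that fixes
all multiplicities and adds $m_{jk}-m_{jk'}$ to the degree.

\begin{lemma}
\label{le:hecke}
The operators $E$ and $F$ are locally nilpotent derivations of $\cH$ and
define an action of $\mathfrak{sl}_2$. The automorphism
$T=\exp(E)\exp(-F)\exp(E)$ satisfies $T\,\one_\g=\pm\one_{s_{jk}\g}$ for every
real class $\g$.
\end{lemma}

\proof
The lattices $\Lambda$ correspond to the subspaces of $M^j_{k+1}/M^j_{k-1}$.
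The operators $E^{(i)}$ and $F^{(i)}$ are integrals over Grassmannians, so they
preserve integer-valued functions and vanish on $\cH_\g$ for large $i$. A
lattice $\Lambda\ne M^j_k$ contributes equally to $(EFf)(M)$ and $(FEf)(M)$.
The lattice $M^j_k$ contributes with the coefficients $m_{jk}$ and
$m_{j,k+1}$, respectively. Thus $[E,F]=m_{jk}-m_{j,k+1}$, and $T$ maps
$\cH_\g$ to $\cH_{s_{jk}\g}$.

The subbundles of $M$ and of $M[\Lambda]$ correspond to each other through
their generic fibers. Fix a subbundle $S\subseteq M$. A modification of
colength one changes exactly one of $S$ and $M/S$. Each such modification of
$S$ or of $M/S$ is induced by an affine space of modifications of $M$. Since
affine spaces have Euler characteristic $1$, both $E$ and $F$ are derivations.

The $\C^*$-fixed modifications of $X\oplus Y$ are decomposable, so $E$ and $F$
preserve primitive functions. Therefore $T$ and $T^{-1}$ preserve
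integer-valued primitive functions. By Proposition~\ref{prop:kac}, in a real
class $\g$ these functions form the group $\Z\,\one_\g$.
\endproof

\proofof{Proposition~\ref{prop:string}}
The class $\g+(m+1)\la$ has square $2m+4>2$, and the class $\g+m\la=s_\la\g$
is real. By Proposition~\ref{prop:kac}, the first formula holds, and
$$
(\ad e)^{(m)}\,\one_\g=c\,\one_{\g+m\la}
$$
for some integer $c$. We show that $c=\pm1$ by induction on the number of
points at which the weight of $\la$ occurs in $\g$. There are two cases.

I. There is no such point. At each point insert a weight that occurs in
neither class. If $k$ occurs in $\g$ at $z_j$, then a translation fixes $\la$
and adds $m_{jk}(\g)$ to $\deg\g$. The multiplicities of $\g$ have no common
factor, because $(\g,\g)=2$. We can therefore give $\deg\g$ any value, and by
Lemma~\ref{le:hecke} this changes $c$ at most by a sign. Using shifts as well,
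we may assume that $\la=\la_0$ and $\deg\g=0$.

Write $L=L_\la$. Since $L_\g$ is trivial as a vector bundle, we have
$\Hom(L,L_\g)=0$. The weight $p$ does not occur in $\g$, so a morphism
$L_\g\to L$ vanishes at all the $z_j$ and is zero. Hence
$\dim\Ext^1(L_\g,L)=m$. Consider the universal extension
$$
0\to L^{\oplus m}\to X\to L_\g\to0.
$$
It satisfies $\Hom(X,L)=0$ and $\dim\Hom(L,X)=m$. Thus only the term $i=0$
of~(\ref{eq:ad}) can be nonzero at $X$, and $X$ has exactly one subbundle
isomorphic to $L^{\oplus m}$. The function $(\ad e)^{(m)}\one_\g$ takes the
value $1$ at $X$, whence $c=1$.

II. The weight $k$ of $\la$ at $z_j$ has multiplicity $a>0$ in $\g$. Insert an
unused weight $k+1$, and consider the operator $F$ for $(j,k)$. We have
$Fe=\one_{\la'}$ and $F^2e=0$, where $\la'=s_{jk}\la$. The class $\la+\la'$
has square $6$, so the operators $A=\ad e$ and $B=\ad\one_{\la'}$ commute. Put
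$x_i=F^{(i)}\one_\g$. Since $\one_\g$ is a highest weight vector of weight $a$,
Lemma~\ref{le:hecke} gives $x_a=\pm\one_{\g'}$, where $\g'=s_{jk}\g$.

Apply the automorphism $\exp(\tau F)$ to the relation $A^{m+1}\one_\g=0$. We
get
$$
(A+\tau B)^{(m+1)}\sum_{i=0}^a\tau^i x_i=0.
$$
For $1\le h\le a$, extract the coefficient of $\tau^h$ and apply
$A^{(h-1)}B^{(a-h)}$ to it. In terms of the functions
$y_i=A^{(m+i)}B^{(a-i)}x_i$, the result is
\begin{equation}
\sum_{i=0}^h\binom{m+i}{h-1}\binom{a-i}{a-h}\,y_i=0.
\label{eq:tri}
\end{equation}
These equations determine $y_1,\dots,y_a$ from $y_0$. Their solution is
$y_i=(-1)^i\binom ai y_0$. Indeed, substituting it in~(\ref{eq:tri}) gives
$\binom ah y_0$ times
$$
\sum_{i=0}^h(-1)^i\binom hi\binom{m+i}{h-1},
$$
and this is an $h$-th difference of a polynomial of degree $h-1$. In
particular, $y_a=\pm y_0$.

Now $(\la,\g')=-m-a$, and the induction hypothesis applies to $\g'$. So
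$y_a=\pm\one_{\g'+(m+a)\la}$. On the other hand,
$y_0=c\,B^{(a)}\one_{\g+m\la}$ is $c$ times an integer-valued function. It
follows that $c=\pm1$.
\endproof

The degree condition in Theorem~\ref{th:main} enters only through the next
lemma.

\begin{lemma}
\label{le:general}
Let $\<\la,\mu\>=0$ and $(\la,\mu)=-m\le0$, and write $L=L_\la$. A general
bundle $M'$ of class $\mu+m\la$ satisfies $\Hom(M',L)=0$ and
$\dim\Hom(L,M')=m$. It contains $L^{\oplus m}$ as a subbundle, and the quotient
is a general bundle of class $\mu$.
\end{lemma}

\proof
We may assume that $\la=\la_0$. Let $n=\rk\mu$. A general $M$ of class $\mu$ is
trivial as a vector bundle, so $\Hom(L,M)=\Ext^1(L,M)=0$. The dimensions of the
subspaces $F^j_{p-1}$ add up to $2n+m$. Distributing the basis vectors
cyclically, we can choose them as coordinate subspaces so that each basis
vector lies in at least two of them. For this choice, each component of a
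morphism $M\to L$ is a section of $\cO(1)$ with two zeros. Hence
$\Hom(M,L)=0$, and the same holds for general $M$.

The universal extension $M'$ of such an $M$ by $L^{\oplus m}$ satisfies
$\Hom(M',L)=0$ and $\Ext^1(L,M')=0$, and the evaluation map
$L\otimes\Hom(L,M')\to M'$ is the inclusion of a subbundle. These conditions
are open. On the open substack that they define, passing to the quotient is a
morphism to $\cM_\mu$. We have just shown that it is dominant. It remains to
use property~{\bf 2}.
\endproof

\proofof{Theorem~\ref{th:main}}
We have $\<s_\la\mu,\la\>=-\<\la,\mu\>$, so the assumptions are symmetric in
the two sequences. Interchanging them if necessary, we may assume that
$(\la,\mu)=-m\le0$. Duality reverses the filtrations and transposes the Euler
form, so we may also assume that $\<\la,\mu\>=0$.

Let $V_i$ be the irreducible $\mathfrak{sl}_2$-module of highest weight
$|(\la,\g_i)|$, and denote the raising operator by $R$. By
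Proposition~\ref{prop:string}, there is a linear map $V_i\to\cH$ that
intertwines $R$ with $\ad e$ and sends the two extreme vectors of the divided
power basis to $\pm\one_{\g_i}$ and $\pm\one_{s_\la\g_i}$. Here the vector of
weight $(\la,\g_i)$ goes to $\pm\one_{\g_i}$. Since $\ad e$ is a derivation,
the product map
$$
\pi\,:\,V=V_1\otimes\dots\otimes V_s\longrightarrow\cH
$$
also intertwines $R$ with $\ad e$. Choose a tensor product $x\in V$ of extreme
vectors with $\pi(x)=\one_{\g_1}\cdots\one_{\g_s}$. It has weight $-m$. Its
image $x'$ under the Weyl element of $SL_2$ satisfies
$\pi(x')=\pm\one_{s_\la\g_1}\cdots\one_{s_\la\g_s}$.

Decompose $V$ into irreducible modules. On the summands of highest weight $m$,
the Weyl element acts on the weight space $-m$ as $\pm R^{(m)}$, with a common
sign. In the summands of greater highest weight, the whole weight space $m$
lies in the image of $R^{m+1}$. Hence $x'=\pm R^{(m)}x+R^{m+1}y$ for some
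$y\in V$. Applying $\pi$ and~(\ref{eq:ad}), we find that
$$
\one_{s_\la\g_1}\cdots\one_{s_\la\g_s}\ \in\
\pm\,e^{(m)}\,\one_{\g_1}\cdots\one_{\g_s}+e^{m+1}\cH+\cH\,e.
$$

Evaluate this at the bundle $M'$ of Lemma~\ref{le:general}. The last two
summands vanish there, because $L^{\oplus(m+1)}$ is not a subbundle of $M'$ and
$L$ is not a quotient of it. The first summand gives, up to sign, the value of
$\one_{\g_1}\cdots\one_{\g_s}$ at the general bundle $M'/L^{\oplus m}$. This
proves~(\ref{eq:main}).
\endproof

\section{Pencils of lines}
\label{se:example}

We illustrate Corollary~\ref{cor:Zt} in the smallest quantum case. Take $n=2$,
$d=1$, and $u=v=w=21$. Exactly one automorphism of $\PP^1$ takes three given
points to three others, so the invariant equals $1$.

Let $t=2$. The reflected problem lives on the Grassmannian of lines in
$\PP^3$. We are given three general lines $W_j$ and general planes
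$P_j\supset W_j$. A curve of degree one is the pencil of lines through a point
$x$ in a plane $H$, and its member at $z_j$ must lie in $P_j$. This forces
$x=P_1\cap P_2\cap P_3$, so $H$ varies in a projective plane.

The quotient bundle is indecomposable exactly when $H$ is none of the $P_j$.
In that case the member at $z_j$ is $H\cap P_j$. These three lines must be
distinct, which means that $H$ avoids the triangle with vertices $P_1$, $P_2$,
$P_3$. What remains is a torus $(\C^*)^2$.

The subbundle is indecomposable exactly when the three points $H\cap W_j$ are
not collinear. Equivalently, $H$ is not tangent to the quadric that contains
$W_1$, $W_2$, and $W_3$. The tangent planes through $x$ form a smooth conic,
which passes through the vertices of the triangle. Thus $Z_2$ is a torus from
which a sphere with three punctures has been removed, and
$$
\chi(Z_2)=0-(-1)=1.
$$

\end{document}
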